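\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Sharp conditions for pulsating fronts in KPP-bistable periodic patchy environments}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a reaction-diffusion equation on the line in which KPP patches of length $l_1$ alternate with bistable patches of length $l_2$. Griette, Hamel, Zhang and Zhao obtained a pulsating front with positive speed for $l_1$ small and $l_2$ large. We determine, up to borderline cases, all lengths $l_1$ for which this front exists when $l_2$ is large, and we compute the limit of its speed. There are two obstructions, both given by quadratures: a KPP patch may block the front, or the low densities may outrun the high ones. In particular, a persistent population need not propagate, which answers a question of these authors. We then remove the assumption that $l_2$ is large, under an explicit bound on $l_1$ with an optimal constant. Finally, for a class of reactions containing all logistic-cubic pairs, we give a necessary and sufficient condition for invasion to occur for every $l_1$ and $l_2$.
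\end{abstract}

\section{Introduction}

Periodic patch models of biological invasions go back to Shigesada, Kawasaki and Teramoto~\cite{SKT}. Maciel and Lutscher~\cite{ML13} added interface conditions which account for the behavior of individuals at habitat edges. For KPP reactions, Hamel, Lutscher and Zhang~\cite{HLZ24} showed that the linearization at $0$ decides whether the population spreads, and how fast. With a strong Allee effect this is no longer so. Lewis and Keener~\cite{LK} found the critical length above which a passive gap stops a bistable front. Blocking has also been studied for two semi-infinite patches~\cite{HLZ22}, for weak periodic perturbations of a balanced reaction~\cite{DLL}, in general periodic media~\cite{DR}, and for a piecewise linear reaction with periodic diffusion~\cite{MOS}.

We consider the model of Griette, Hamel, Zhang and Zhao~\cite{GHZZ}. Let $l=l_1+l_2$. For $n\in\Z$, the patches $(nl-l_1,nl)$ are of type $1$ and the patches $(nl,nl+l_2)$ are of type $2$. The density $u\ge0$ is continuous and satisfies
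\begin{equation}\label{eq}
\begin{cases}
u_t=d_iu_{xx}+f_i(u) & \text{in the patches of type } i,\\
u_x(t,x^-)=\sigma u_x(t,x^+), & x\in l\Z,\\
\sigma u_x(t,x^-)=u_x(t,x^+), & x\in l_2+l\Z,
\end{cases}
\end{equation}
where $d_1,d_2,\sigma>0$ and $f_1,f_2\in C^1$. The reaction $f_1$ is of KPP type:
$$
\begin{gathered}
f_1(0)=f_1(K_1)=0,\qquad f_1'(K_1)<0,\\
0<f_1(s)\le f_1'(0)s\ \text{ in }(0,K_1),\qquad f_1<0\ \text{ in }(K_1,+\infty).
\end{gathered}
$$
The reaction $f_2$ is bistable: it has simple zeros $0<\theta<K_2$, it is positive in $(\theta,K_2)$, and it is negative in $(0,\theta)\cup(K_2,+\infty)$. Throughout the paper we assume that
\begin{equation}\label{pos}
\int_0^{K_2}f_2(s)\,ds>0.
\end{equation}
The traveling front of $u_t=d_2u_{xx}+f_2(u)$ connecting $K_2$ to $0$ then has a speed $c_2>0$, see~\cite{AW,FM}. We write $K=\min(K_1,K_2)$ and $M=\max(K_1,K_2)$.

When $0$ is linearly unstable, pulsating fronts connecting the minimal positive steady state to $0$ are constructed in~\cite[Theorem~2.4]{GHZZ}. For the stable case,~\cite[Theorem~2.5]{GHZZ} provides $\hat l_1,\hat l_2>0$ such that, if $l_1<\hat l_1$ and $l_2>\hat l_2$, a pulsating front with positive speed connects a periodic steady state $p^*$ to $0$. The proof shows by compactness that all intermediate periodic states are unstable, and it gives no information on $\hat l_1$ and $\hat l_2$. In~\cite[Section~2.5]{GHZZ} the authors ask whether a population established in a long bistable patch always propagates, and for which parameters blocking takes place.

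In this paper we find the sharp range of $l_1$ in that theorem and the limit of the speed, we answer both questions for long bistable patches, and we give sharp conditions under which the restrictions on the lengths can be dropped. Our method allows stable intermediate states.

\section{Main results}

\subsection{Critical lengths}

Set
$$
g_1=\frac{f_1}{\sigma^2d_1},\qquad g_2=\frac{f_2}{d_2},\qquad G_i(s)=\int_0^sg_i,\qquad J=\int_0^K\min(g_1,g_2),
$$
and let $\theta^*\in(\theta,K_2)$ be given by $G_2(\theta^*)=0$. For $0<\alpha<\theta^*$, let $z_\alpha$ solve
$$
z_\alpha''+g_1(z_\alpha)=0,\qquad z_\alpha(0)=\alpha,\qquad z_\alpha'(0)=\sqrt{-2G_2(\alpha)},
$$
for $y\ge0$, as long as it exists and is positive. This is the continuation, into a KPP patch, of a bistable steady profile issued from $0$. The bistable profiles which tend to $K_2$ at $+\infty$ satisfy $z'=W(z)$, where
$$
W(s)=\operatorname{sgn}(K_2-s)\sqrt{2\big(G_2(K_2)-G_2(s)\big)},\qquad s\ge0.
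$$
The set of \emph{blocking lengths} is
$$
\B=\big\{l_1>0:\ z_\alpha'(\sigma l_1)\ge W(z_\alpha(\sigma l_1))\text{ for some }\alpha\in(0,\theta^*)\big\}.
$$
The set $\B^s\subset\B$ is defined in the same way with a strict inequality. Let $y_\alpha$ be the first zero of $z_\alpha'$, with $y_\alpha=+\infty$ if there is none, and put
$$
\ell^\flat=\frac2\sigma\sup_{0<\alpha<\theta^*}y_\alpha\in(0,+\infty].
$$

A second length comes from the linearization at $0$. Let
$$
\nu(\gamma)=\sqrt{\frac{\gamma-f_2'(0)}{d_2}},\qquad
\Lambda(\gamma)=2\sqrt{\frac{d_1}{f_1'(0)-\gamma}}\,\arctan\left(\sigma\nu(\gamma)\sqrt{\frac{d_1}{f_1'(0)-\gamma}}\right).
$$
The function $\Lambda$ is an increasing bijection from $[f_2'(0),f_1'(0))$ onto $[0,+\infty)$, and $L_1^c=\Lambda(0)$ is the critical length of~\cite[Section~2.1]{GHZZ}. The linear growth rate of an isolated KPP patch is $\gamma_1=\Lambda^{-1}(l_1)$. We set
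$$
c_1=c_1(l_1)=\frac{\gamma_1^+}{\nu(\gamma_1^+)},\qquad \ell^\sharp=\sup\{l_1:\ c_1(l_1)<c_2\}\in(L_1^c,+\infty].
$$
The function $c_1$ is continuous, vanishes on $[0,L_1^c]$ and is increasing beyond $L_1^c$.

The set $\B$ is particularly simple when
\begin{equation}\label{H}
g_1-g_2\text{ has at most two zeros in }(0,K_2).
\end{equation}
This holds whenever $f_1$ is logistic and $f_2$ is cubic. It is assumed only where stated.

\begin{proposition}\label{proB}
\begin{itemize}
\item[(i)] One has $\inf\B>0$.
\item[(ii)] Under~\eqref{H}, the set $\B^s$ is an open interval, which is nonempty if and only if $J<0$, and $\B\setminus\B^s$ has at most two points.
\item[(iii)] If $\sigma l_1\sqrt{-2G_2(\theta)}>K_2-\theta$, then $l_1\in\B^s\cap(0,L_1^c)$ for all large $d_1$.
\end{itemize}
\end{proposition}

\subsection{Pulsating fronts for long bistable patches}

\begin{definition}
Let $p$ be a positive periodic steady state. A pulsating front connecting $p$ to $0$ with speed $c>0$ is an entire solution of~\eqref{eq}, increasing in $t$, such that $u(t+l/c,x+l)=u(t,x)$, $u(-\infty,x)=0$ and $u(+\infty,x)=p(x)$.
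\end{definition}

This is~\cite[Definition~2.1]{GHZZ} for positive speeds, which are the only ones considered here. Fix a solution $\omega$ of $\omega''+g_2(\omega)=0$ with $\omega(0)\in(\theta^*,K_2)$ and $\omega'(0)=0$, and replace it by $0$ beyond its first zero on each side. A \emph{bump} is a translate of $\omega$ supported in the closure of a bistable patch. For $l_2$ large, let $p^*$ be the smallest steady state lying above all bumps. It is periodic, and it is the state $p^*$ of~\cite[Proposition~4.1 and Theorem~2.5]{GHZZ}.

Our main result is the following. The intervals with endpoints $\ell^\sharp$, $\ell^\flat$ are understood to be empty if $\ell^\sharp>\ell^\flat$.

\begin{theorem}\label{thmTW}
\begin{itemize}
\item[(i)] Let $E$ be a compact subset of $[0,+\infty)\setminus(\B\cup[\ell^\sharp,\ell^\flat])$ and let $\eps>0$. There is $\hat l_2$ such that, for all $l_1\in E\setminus\{0\}$ and $l_2>\hat l_2$, problem~\eqref{eq} has a pulsating front connecting $p^*$ to $0$ whose speed $c>0$ satisfies
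$$
|c-\max(c_1,c_2)|<\eps.
$$
\item[(ii)] If $l_1\in\B^s\cup(\ell^\sharp,\ell^\flat)$, then, for all large $l_2$, no pulsating front with positive speed connects $p^*$ to $0$.
\item[(iii)] If $l_1\in\B^s\cap(0,L_1^c)$, then, for all large $l_2$, no pulsating front with positive speed connects any positive periodic steady state to $0$.
\end{itemize}
\end{theorem}

Taking $E=[0,\hat l_1]$ gives~\cite[Theorem~2.5]{GHZZ} with any $\hat l_1<\min(\inf\B,\ell^\sharp)$. Under~\eqref{H}, the existence question for large $l_2$ is settled for all but at most four values of $l_1$.

Both obstructions occur. For the first, see Proposition~\ref{proB}(iii). For the second, take $K_1\ge K_2$, $f_1'(0)$ large and $\max_{[0,K_1]}f_1$ small. Then $\ell^\sharp$ is small and $y_\theta=+\infty$, while $\inf\B$ stays away from $0$ by the proof of Proposition~\ref{proB}(i).

\subsection{Spreading and blocking}

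\begin{theorem}\label{thmSP}
Let $l_1>0$ and $\eps\in(0,c_2)$. For all large $l_2$, every solution $u$ of~\eqref{eq} with a nonnegative, continuous, compactly supported initial datum has the following properties.
\begin{itemize}
\item[(i)] $\sup\{u(t,x):|x|\ge(\max(c_1,c_2)+\eps)t\}\to0$ as $t\to+\infty$.
\item[(ii)] If $l_1\notin\B$ and $u$ lies above a bump at some time, then
$$
\liminf_{t\to+\infty}\ \min_{|x|\le(c_2-\eps)t}\big(u(t,x)-p^*(x)\big)\ge0.
$$
\item[(iii)] If $l_1\in\B^s$, then $\sup_{t\ge0}u(t,nl+l_2/2)\le\eps$ for all large $|n|$. If in addition $l_1<L_1^c$, then $\sup_{t\ge0}u(t,x)\to0$ as $|x|\to+\infty$.
\end{itemize}
\end{theorem}

The locally persistent solutions of~\cite[Theorem~2.2]{GHZZ} lie above a bump at some time, by the proof given there. They therefore propagate if $l_1\notin\B$, and they are blocked if $l_1\in\B^s\cap(0,L_1^c)$. By Proposition~\ref{proB}(iii), the latter happens for every pair $f_1,f_2$, for suitable $l_1$ and $d_1$.

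\subsection{Bistable patches of arbitrary length}

We say that \emph{complete invasion} occurs if some solution with compactly supported initial datum satisfies $\liminf_{t\to+\infty}\min_{|x|\le ct}u(t,x)\ge K$ for some $c>0$. We say that~\eqref{eq} \emph{has a front} if a pulsating front with positive speed connects some positive periodic steady state to $0$.

\begin{theorem}\label{thmALL}
If $J\ge0$, then for all $l_1,l_2>0$ complete invasion occurs and~\eqref{eq} has a front. Under~\eqref{H}, complete invasion occurs for all $l_1,l_2>0$ if and only if $J\ge0$.
\end{theorem}

\begin{theorem}\label{thmGAP}
Assume that
\begin{equation}\label{gap}
\sigma l_1\sqrt{-2G_2(\theta)}\int_0^K(g_2')^+<G_2(K).
\end{equation}
Then for every $l_2>0$ complete invasion occurs and~\eqref{eq} has a front. Both conclusions can fail if the right-hand side of~\eqref{gap} is multiplied by any constant larger than $1$.
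\end{theorem}

Condition~\eqref{gap} requires $K_1>\theta^*$. For general $K_1$, the averages $G^\mu=(1-\mu)G_1+\mu G_2$ decide whether the lower bound on $l_2$ can be dropped.

\begin{proposition}\label{proHOM}
\begin{itemize}
\item[(i)] Let $E\subset[0,1]$ be compact, with $\max_{[0,M]}G^\mu>0$ for all $\mu\in E$. There is $\hat l_1>0$ such that~\eqref{eq} has a front whenever $l_1<\hat l_1$ and $l_2/(\sigma l_1+l_2)\in E$.
\item[(ii)] Let $\mu\in(0,1)$, with $G^\mu<0$ in $(0,+\infty)$ and $(G^\mu)''(0)<0$. Then~\eqref{eq} has no front if $l_2/(\sigma l_1+l_2)=\mu$ and $l_1$ is small.
\end{itemize}
\end{proposition}

By~\eqref{pos}, part (i) always applies to a neighborhood of $\mu=1$. Hence there is $\eps>0$ such that~\eqref{eq} has a front as soon as $l_1\le\eps\min(1,l_2)$.

\subsection{Discussion}

Several of our tools are borrowed. The definition of $\B$ adapts the phase-plane matching of Lewis and Keener~\cite{LK}. Fronts are constructed by the steepness method of Ducrot, Giletti and Matano~\cite{DGM}, see also~\cite{GM}; we give a full proof, because our coefficients are discontinuous and we need bounds on the speed. The instability of oscillating profiles in long patches was used in~\cite{DHZ,GHZZ}. That fast low densities can prevent the existence of a front is known from~\cite{FM,Z}. For $J>0$, complete invasion follows from a classical comparison with a homogeneous equation, as in~\cite{Z}; the equality case and the necessity in Theorem~\ref{thmALL} do not. Deducing invasion from energy minimization and a Liouville property follows~\cite{DR}. The averaging in Proposition~\ref{proHOM} is that of~\cite{ML15,DHZ}. Limits of speeds for large periods were found in~\cite{HFR,DHL} when the whole medium is dilated, whereas here the KPP patches keep their size.

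Some questions remain open. Theorem~\ref{thmTW} does not cover $\ell^\sharp$, $\ell^\flat$ and the points of $\B\setminus\B^s$. We do not study uniqueness. In Theorems~\ref{thmALL} and~\ref{thmGAP} the state behind the front may take values below $K$. Lastly, when $J<0$ and~\eqref{gap} fails, we have no exact criterion for moderate values of $l_2$.

\medskip
\noindent\textbf{Outline of the paper.} Section~\ref{secEX} contains a general existence result. Section~\ref{secB} describes the blocking lengths. Long bistable patches are treated in Section~\ref{secLONG}, and arbitrary ones in Section~\ref{secALL}. The standard parabolic facts (A1)--(A3) and Lemma~\ref{lemZ} are gathered in the Appendix.

\section{A general existence result}\label{secEX}

We stretch the KPP patches by the factor $\sigma$ and call $y$ the new variable. The interface conditions then express the continuity of $u_y$. Put $a=\sigma l_1$, $b=l_2$, $L=a+b$, $\rho_1=1/(\sigma^2d_1)$ and $\rho_2=1/d_2$. If $\chi$ is the indicator function of the bistable patches $(nL,nL+b)$, problem~\eqref{eq} becomes
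\begin{equation}\label{eqy}
\rho(y)u_t=u_{yy}+g(y,u),\qquad \rho=(1-\chi)\rho_1+\chi\rho_2,\quad g=(1-\chi)g_1+\chi g_2.
\end{equation}
Let $Q_t$ be its semiflow. The equation is invariant under reflection about the midpoint of any patch. Steady states are understood to be bounded and nonnegative, so they do not exceed $M$, and periodic means $L$-periodic. A pulsating front satisfies $U(t+T,y+L)=U(t,y)$; we call $T$ its period, and its speed in~\eqref{eq} is $l/T$. By the \emph{one-patch problem} we mean~\eqref{eqy} with $\chi=0$ on one bounded interval, possibly empty, and $\chi=1$ elsewhere.

Bumps are stationary subsolutions. The solution starting from a bump thus increases to the smallest steady state above it. By the strong maximum principle and sliding, a steady state above a bump is strictly above all bumps of the same patch.

A steady state $z$ is called \emph{stable} if $\int_\R(\varphi'^2-g_s(y,z)\varphi^2)\ge0$ for all $\varphi\in H^1(\R)$. This property passes to locally uniform limits, also when $\chi$ converges almost everywhere.

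\begin{lemma}\label{lemST}
Let $z$ be a steady state of the periodic or of the one-patch problem.
\begin{itemize}
\item[(i)] If $Q_tu_0\to z$ for some continuous $u_0$ with $0\le u_0<z$, then $z$ is stable.
\item[(ii)] If $z$ is stable and $\chi=1$ on a half-line $I$, then $z$ tends to $0$ or $K_2$ at the infinite end of $I$. Moreover, either $z$ is constant on $I$ or $z'\ne0$ on $\overline I$.
\item[(iii)] For each $\delta>0$ there is $R$, independent of $a$ and $b$, such that, if $z$ is stable and lies above no bump, then $z<\delta$ at distance at least $R$ from the KPP patches.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise $-\partial_y^2-g_s(y,z)$ has a negative principal Dirichlet eigenvalue on some bounded interval. Let $\varphi$ be the positive eigenfunction, extended by $0$. For small $\eps>0$, $z-\eps\varphi$ is a supersolution above $u_0$, which is impossible.

(ii) Stability and $g_2'(\theta)>0$ exclude the limit $\theta$. Let $z$ be nonconstant on $I$. There is no subinterval $I'$ with $z'\mathbf 1_{I'}\in H^1(\R)$. Indeed, such a function would make the quadratic form vanish and hence minimize it. It would solve the linearized equation on $\R$ while vanishing on a half-line, so it would be zero. Thus $z'$ has at most one zero in $\overline I$, and $z$ converges to $0$ or $K_2$. The convergence is exponential, so $z'\in H^1(I)$, and the same remark shows that $z'$ has no zero.

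(iii) Otherwise a limit of translates is a stable solution of $z''+g_2(z)=0$ on $\R$ with $z(0)\ge\delta$. By (ii) and $G_2(K_2)\ne0$, it equals $K_2$. The approximating states would then lie above a bump.
\end{proof}

\begin{proposition}\label{proEX}
Let $p$ be a periodic steady state, and let $w\not\equiv0$ be continuous and compactly supported, with $0\le w\le p$. Assume that, for some $\tau>0$,
\begin{equation}\label{rep}
Q_\tau w\ge w(\cdot-L).
\end{equation}
Then there is a pulsating front of period $T\in(0,\tau]$ connecting a stable periodic steady state $q$, with $0<q\le p$, to $0$. Moreover, $T\ge\bar\tau$ whenever there is a bounded function $\bar u_0\ge0$ such that
\begin{equation}\label{sup}
\bar u_0\ge q\ \text{ on }(-\infty,0),\qquad \bar u_0(+\infty)=0,\qquad Q_{\bar\tau}\bar u_0\le\bar u_0(\cdot-L).
\end{equation}
\end{proposition}

If $w\ge0$ satisfies~\eqref{rep}, a suitable $p$ always exists. Indeed, for a large constant $N$ one has $w\le(Q_{n\tau}w)(\cdot+nL)\le Q_{n\tau}N$, and $Q_tN$ decreases to a periodic steady state.

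\begin{proof}
\emph{Step 1: steep solutions.} Call an entire solution $U$ \emph{$p$-steep} if $0\le U\le p$ and if, for every entire solution $0\le V\le p$, there are no $t$ and $y_1<y_2$ with $(U-V)(t,y_1)<0<(U-V)(t,y_2)$. This property is invariant under time shifts. Let $v(t,\cdot)=Q_t(p\mathbf 1_{y<0})$. By Lemma~\ref{lemZ}, every limit of $v(t_k+\cdot,n_kL+\cdot)$, with $t_k\to+\infty$ and $n_k\in\Z$, is $p$-steep.

Suppose that $U$ is $p$-steep, $V$ is $q$-steep and $U\le q\le p$. Then $U-V$ does not change sign at any fixed time. The strong comparison principle gives
\begin{equation}\label{ord}
U<V,\qquad U>V\qquad\text{or}\qquad U\equiv V\qquad\text{in }\R^2.
\end{equation}

\emph{Step 2: a monotone pulsating solution.} Translate $w$ by a multiple of $L$ so that it is supported in $(-\infty,0)$, and let $0<\alpha\le(Q_1w)(0)$. Put $T_0=0$. For $n\ge1$, let $T_n$ be the first time at which $v(t,nL)=\alpha$. Since $v(t,y+L)\le v(t,y)$, the sequence $T_n$ is nondecreasing. By~\eqref{rep} and (A3),
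\begin{equation}\label{Tn}
T_n\le n\tau+1,\qquad \liminf_{n\to+\infty}T_n/n>0.
\end{equation}
All limit points of $v(T_n+\cdot,nL+\cdot)$ are $p$-steep and equal $\alpha$ at $(0,0)$. By~\eqref{ord}, the whole sequence has a limit $U$. With $T=\liminf(T_{n+1}-T_n)\in[0,\tau]$, we obtain $U(t+T,y+L)=U(t,y)$.

For $s>0$ we have $U(-s,0)\le\alpha=U(0,0)$, so $U(\cdot-s,\cdot)\le U$ by~\eqref{ord}. Thus $U$ is either stationary or increasing in $t$, and $U(\pm\infty,\cdot)$ are periodic steady states.

\emph{Step 3: one can choose $\alpha$ so that $U(-\infty,\cdot)=0$.} We have $U(-\infty,0)\le\alpha$. The claim is therefore clear unless there are positive periodic steady states $q_k$ with $q_k(0)\to0$. In that case $q_k\to0$ uniformly, and a subsequence of $q_k/\max q_k$ converges to a positive periodic solution $\phi$ of $\phi''+g_s(y,0)\phi=0$. For $\nu>0$ put
$$
\zeta(y)=\int_0^y\phi^{-2},\qquad \psi=\phi e^{-\nu\zeta},\qquad \gamma=\nu^2\sup\frac{1+\phi^{-4}}{\rho}.
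$$
Then $\psi''+g_s(y,0)\psi=\nu^2\phi^{-4}\psi$, so $e^{\gamma t}\psi$ is a supersolution of
\begin{equation}\label{lin}
\rho u_t=u_{yy}+(g_s(y,0)+\nu^2)u.
\end{equation}
Fix $\nu$ so small that $\gamma(\tau+1)\le\nu\zeta(L)$. Then take $\alpha=q_k(0)$, with $k$ so large that $g(y,s)\le(g_s(y,0)+\nu^2)s$ for $0\le s\le\max q_k$. For $j\ge1$, comparison gives $v\le q_k$ in $\{t\le T_j,\ y\ge jL\}$. Hence $v$ is a subsolution of~\eqref{lin} there.

By~\eqref{Tn}, $T_n-n(\tau+1)\to-\infty$. So for infinitely many $n$ we have $T_n-T_j\le(n-j)(\tau+1)$ for all $0\le j\le n$. For such $n$, the function
$$
\bar v(t,y)=\alpha e^{\gamma(t-T_n+\tau+1)}\,\psi(y-nL)/\psi(0)
$$
satisfies $\bar v(t,jL)\ge\alpha$ for $t\ge T_{j-1}$ and $1\le j\le n$. Comparing successively in $[T_{j-1},T_j]\times[jL,+\infty)$, for $j=1,\dots,n$, we find $v(T_n,y)\le\bar v(T_n,y)$ for $y\ge nL$. In the limit, $U(0,y)\le C\psi(y)$ for $y\ge0$. Since $\psi(+\infty)=0$, the claim follows.

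With this choice $U$ is increasing in $t$. Thus $U(T+\eps,L)>\alpha$ for all $\eps>0$, which implies $T_{n+1}-T_n\to T$. By~\eqref{Tn}, $T>0$. The state $q=U(+\infty,\cdot)$ is stable by Lemma~\ref{lemST}(i).

\emph{Step 4: the lower bound on $T$.} Let $\tilde v(t,\cdot)=Q_t(q\mathbf 1_{y<0})$. Since $0<\alpha<q(0)$, there is, by (A2), a largest integer $j(t)$ with $\tilde v(t,j(t)L)\ge\alpha$. Any limit $V$ of $\tilde v(t_k+\cdot,j(t_k)L+\cdot)$, with $t_k\to+\infty$, is $q$-steep and satisfies $V(0,L)\le\alpha\le V(0,0)$. Hence $V<q$, and $V(0,0)=U(s,0)$ for some $s\ge0$. By~\eqref{ord}, $V=U(\cdot+s,\cdot)$.

Suppose that $T<\bar\tau$, and choose an integer $m$ with $m\bar\tau>(m+1)T$. Every such $V$ satisfies $V(m\bar\tau,(m+1)L)>\alpha$. Therefore $j(t+m\bar\tau)\ge j(t)+m+1$ for all large $t$. But~\eqref{sup} gives $j(n\bar\tau)\le n+C$, a contradiction.
\end{proof}

\section{Blocking lengths: proof of Proposition~\ref{proB}}\label{secB}

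Write $z=z_\alpha$, $\Delta=G_2-G_1$ and $\Theta=z'-W(z)$. Then $\Theta(0)<0$ and
\begin{equation}\label{en}
\tfrac12z'^2=-\Delta(\alpha)-G_1(z).
\end{equation}
Either $z$ is increasing, or it increases to a maximum below $K_1$ and then decreases. In the second phase, $\Theta<0$ wherever $z\le K_2$. In the first phase, as long as $z\le K_2$,
\begin{equation}\label{sign}
\Theta\ \text{ has the sign of }\ \Delta(z)-\Delta(\alpha)-G_2(K_2).
\end{equation}
Since $W\in C^1$ and $WW'=-g_2$, we also have
\begin{equation}\label{cross}
\Theta'=g_2(z)-g_1(z)\quad\text{wherever }\Theta=0.
\end{equation}

(i) The first zero of $\Theta$ occurs in the first phase, at a value $z=\beta\le K_2$ with $\int_\alpha^\beta(g_2-g_1)=G_2(K_2)$. So $\beta-\alpha$ is bounded below by a positive constant, while $z'$ is bounded above by~\eqref{en}.

(ii) By~\eqref{H} there are $0<s_-\le s_+\le K_2$ such that $\Delta$ is strictly increasing on $[s_-,s_+]$ and strictly decreasing on $[0,s_-]$ and on $[s_+,K_2]$.

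The set $I_\alpha=\{y:\Theta(y)>0\}$ is an interval. This follows from~\eqref{sign} if $z$ does not exceed $K_2$. If it does, then $\Theta>0$ from the crossing of $K_2$ to the end of the first phase. In the second phase $\Theta$ can only vanish where $K_2<z<K_1$, and there $\Theta'<0$ by~\eqref{cross}.

We next show that $A=\{\alpha\in(0,\theta^*):I_\alpha\ne\emptyset\}$ is an interval, which is nonempty exactly when $J<0$. Note that, if $\alpha\in A$, then $\Theta>0$ at a point where~\eqref{sign} applies.

\emph{Case 1: $K_1\ge K_2$.} If $\alpha\in A$, then $\alpha<s_+$ and $\Delta(\alpha)<\Delta(s_+)-G_2(K_2)$. Conversely, these inequalities make the right-hand side of~\eqref{en} positive on $[\alpha,s_+]$, so that $z$ reaches $s_+$ with $\Theta>0$. Thus $A$ is an interval. Here
$$
J=G_2(K_2)-\Delta(s_+)+\Delta(s_-),\qquad s_-\ge\theta,\qquad G_2(s_-)\le J.
$$
So $A=\emptyset$ if $J\ge0$, while $s_-\in A$ if $J<0$.

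\emph{Case 2: $K_1<K_2$.} Now $s_+=K_2$. By~\eqref{sign}, $\alpha\in A$ if and only if $z$ exceeds $K_2$. By~\eqref{en}, this means that $\alpha\ge K_1$ or $\Delta(\alpha)<-G_1(K_1)$. The last inequality defines an interval. If $K_1<\theta^*$, this interval contains $K_1$, so $A$ is a nonempty interval, and $J\le G_2(K_1)<0$. If $K_1\ge\theta^*$, then $\theta<s_-<K_1$ and $J=\Delta(s_-)+G_1(K_1)\ge G_2(s_-)$, and we conclude as in Case~1.

The set $\{(\alpha,y):y\in I_\alpha\}$ is open and has connected fibers over the interval $A$. It is therefore connected, and its projection $\sigma\B^s$ is an open interval.

Finally, let $\Theta(a)=0$ and $\beta=z(a)$. If $z'(a)\le0$, then $K_2\le\beta<K_1$, and~\eqref{cross} gives $a\in\overline{I_\alpha}$. If $z'(a)>0$, then $\beta<K_2$ and $(\alpha,\beta)$ are local coordinates near $(\alpha,a)$. By~\eqref{sign}, $\Theta$ is positive at nearby points unless $(\alpha,\beta)=(s_-,s_+)$. This exception concerns a single length, and it forces $K_1\ge K_2$ and $J=0$. So $\B\subset\overline{\B^s}$ if $J\ne0$, and $\B$ has at most one point if $J=0$.

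(iii) As $d_1\to+\infty$, $L_1^c\to+\infty$ and $z_\theta(y)\to\theta+y\sqrt{-2G_2(\theta)}$ in $C^1_{\rm loc}$. For large $d_1$ we thus have $z_\theta(a)>K_2$ and $z_\theta'(a)>0>W(z_\theta(a))$. \qed

\section{Long bistable patches: proofs of Theorems~\ref{thmTW} and~\ref{thmSP}}\label{secLONG}

Fix $a_0\ge0$, and let $\gamma_1$ and $c_1$ correspond to the length $a_0/\sigma$. A property holds \emph{eventually} if it holds for all $a>0$ close enough to $a_0$ and all $b$ large enough. The constants $C,R,\delta,\dots$ below do not depend on such $a$ and $b$. We shall use that
\begin{equation}\label{Lam}
g_2'(0)-\gamma\rho_2=-\nu(\gamma)^2,\qquad \sigma\Lambda(\gamma)=\frac2k\arctan\frac{\nu(\gamma)}k\quad\text{with } k=\sqrt{g_1'(0)-\gamma\rho_1}.
\end{equation}

\subsection{Subsolutions}

\begin{lemma}\label{lemC}
Let $a_0/\sigma\notin\B$ and $0<c<c_2$. Eventually, the solution starting from any bump converges to $p^*$, and~\eqref{rep} holds with $\tau\le L/c+C$ for a compactly supported $w<p^*$ lying above a bump.
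\end{lemma}

\begin{proof}
Consider the one-patch problem with KPP patch $(-a_0,0)$. By sliding, the solutions starting from the bumps on its left all increase to the same steady state $z>0$, which is above all these bumps. By Lemma~\ref{lemST}, $z(-\infty)=K_2$ and $z(+\infty)\in\{0,K_2\}$.

Suppose that $z(+\infty)=0$. By Lemma~\ref{lemST}(ii) and the conservation of $\frac12z'^2+G_2(z)$ on each half-line, $\alpha=z(0)$ belongs to $(0,\theta^*)$, $z(-y)=z_\alpha(y)$ on $[0,a_0]$, and $z_\alpha'(a_0)=W(z_\alpha(a_0))$. This contradicts $a_0/\sigma\notin\B$, or~\eqref{pos} if $a_0=0$. Hence $z(+\infty)=K_2$.

For $\eta<K_2$ close to $K_2$, the solution of $d_2\omega_c''+c\omega_c'+f_2(\omega_c)=0$ with $\omega_c(0)=\eta$ and $\omega_c'(0)=0$ decreases to $0$ at a finite distance on both sides of the origin~\cite[Section~4]{AW}. Extend it by $0$, and take $\eta$ so close to $K_2$ that $\omega_c\ge\omega$. Fix $D$ so large that $\omega_c(\cdot-D)<z$ and that the supports of $\omega_c(\cdot+D)$ and $\omega_c(\cdot-D)$ lie in $(-\infty,-a_0-1)$ and $(0,+\infty)$ respectively. At some time $\tau_0$, the one-patch solution starting from $\omega(\cdot+D)$ is strictly above $w=\omega_c(\cdot-D)$. By (A2), the periodic problem eventually satisfies
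$$
Q_{\tau_0}[\omega(\cdot+D)]\ge w.
$$
In particular $w<p^*$. By sliding, periodicity and reflection, a steady state above one bump is then above all bumps. This proves the first assertion. Finally, $\omega_c(y-D-ct)$ is a subsolution for $0\le t\le(L-2D)/c$, and at the final time it is above $\omega(\cdot+D-L)$. So~\eqref{rep} holds with $\tau=(L-2D)/c+\tau_0$.
\end{proof}

\begin{lemma}\label{lemL}
Let $0<c<c_1$. There is $\delta>0$ such that, eventually,~\eqref{rep} holds with $\tau\le L/c+C$ for a compactly supported $w$ which satisfies $w(-a/2)=\delta$ and lies below every positive steady state.
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,\gamma_1)$ with $\gamma/\nu>c$, where $\nu=\nu(\gamma)$, and let $0<\eps<\gamma_1-\gamma$. Let $\varphi$ solve
$$
\varphi''+\big(g_s(y,0)-(\gamma+\eps)\rho\big)\varphi=0,\qquad \varphi(-a/2)=1,\quad\varphi'(-a/2)=0.
$$
Since $a_0>\sigma\Lambda(\gamma+\eps)$, formula~\eqref{Lam} shows that $\varphi$ decreases to $0$ on both sides within a bounded distance. Extend it by $0$. Fix $\delta$ such that $g(y,s)\ge(g_s(y,0)-\eps\rho)s$ on $[0,\delta]$, and put $w=\delta\varphi$. Then $e^{\gamma t}w$ is a subsolution for $t\le0$, so
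\begin{equation}\label{grow}
Q_t(e^{-\gamma t}w)\ge w\qquad\text{for all }t\ge0.
\end{equation}
Hence every positive steady state is above $w$.

Let $\kappa=2d_2\nu^2-\gamma+\eps+d_2\eps^2$ and $\xi=y-2d_2\nu t$. For $0<\eta\le\delta$, the function
$$
\underline u=\eta e^{-\kappa t-\nu\xi}\sin(\eps\xi)\,\mathbf 1_{0<\xi<\pi/\eps}
$$
solves $u_t=d_2u_{yy}+(f_2'(0)-\eps)u$ where it is positive. It is thus a subsolution up to the time $t_1=(b-\pi/\eps)/(2d_2\nu)$. Applying (A3) twice, we get first $Q_1w\ge\underline u(0,\cdot)$ for a fixed small $\eta$, and then $Q_{t_1+2}w\ge C^{-1}e^{-\kappa t_1}w(\cdot-L)$. By~\eqref{grow}, inequality~\eqref{rep} holds with
$$
\tau\le\Big(1+\frac\kappa\gamma\Big)t_1+C\le\frac{2d_2\nu^2+\eps+d_2\eps^2}{2d_2\nu\gamma}\,L+C.
$$
It remains to take $\eps$ small.
\end{proof}

\subsection{Supersolutions}

\begin{lemma}\label{lemP}
Let $c>c_2$ and let $\delta>0$ be small. Every solution of $d_2\Phi''+c\Phi'+f_2(\Phi)=0$ with $\Phi(0)=\delta$ and $\Phi'(0)\le0$ equals $M+1$ at some point $-\xi_0<0$, and $\Phi'<0$ on $[-\xi_0,0)$.
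\end{lemma}

\begin{proof}
To the left of $0$ write $-\Phi'=P(\Phi)$, so that $d_2P'=c-f_2/P$. Then $P$ is positive and increasing on $(\delta,\theta]$. Let $P_2$ be the corresponding function for the front of speed $c_2$. We have
$$
d_2(P-P_2)'=c-c_2+f_2\,(1/P_2-1/P).
$$
If $P\le P_2$ on $(\delta,\theta)$, the last term is nonnegative there, and $(c-c_2)(\theta-\delta)\le d_2P_2(\delta)$. This is false for small $\delta$. So $P>P_2$ somewhere in $(\delta,\theta)$. By the same identity this inequality persists, and $P-P_2$ increases on $(\theta,K_2)$. Hence $P(K_2)>0$, and $P$ increases beyond $K_2$.
\end{proof}

\begin{lemma}\label{lemH}
Let $\gamma>\gamma_1$, and let $\nu<\nu(\gamma)$ be close to $\nu(\gamma)$. There is $R$ such that, eventually, the inequality
\begin{equation}\label{psi}
\psi''+(g_s(y,0)-\gamma\rho)\psi\le0
\end{equation}
has a weak solution $\psi=e^{-\nu h}$, where $h'$ is periodic, $|h'|\le1$, and $h(y)=y$ on $[0,L-R]$. It also has a positive periodic weak solution.
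\end{lemma}

\begin{proof}
By~\eqref{Lam} there is $k>0$ with $k^2\ge g_1'(0)-\gamma\rho_1$ and $ka_0<2\arctan(\nu/k)$. Define a periodic function $r=\nu h'$ as follows. It is affine from $\nu$ to $-\nu$ on $(-R,-a)$, it equals $k\tan(k(y+a/2))$ on $(-a,0)$, and it equals $\nu$ on $(0,L-R)$. Then $|r|\le\nu$ and all jumps of $r$ are upward. We have $r'=r^2+k^2$ in the KPP patches and, if $R$ is large, $r'\ge r^2-\nu(\gamma)^2$ in the bistable ones. Since $\psi''=(r^2-r')\psi$, this gives~\eqref{psi}. With the choice $R=L$, the function $r$ has mean zero and $\psi$ is periodic.
\end{proof}

\begin{lemma}\label{lemU}
Assume either that
\begin{itemize}
\item[(a)] $c>\max(c_1,c_2)$ and $q=M+1$, or that
\item[(b)] $c>c_1$ and $q$ is a stable periodic steady state lying above no bump.
\end{itemize}
Eventually, there is a bounded $\bar u_0\ge0$ with $\bar u_0=q$ on $(-\infty,0]$, $\bar u_0(+\infty)=0$ and
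$$
Q_t\bar u_0\le\bar u_0(\cdot-L)\qquad\text{for }0\le t\le L/c-C.
$$
In case (a), $\bar u_0(y)\ge\delta e^{-\nu y}$ for $y\ge0$, with some $\delta,\nu>0$.
\end{lemma}

\begin{proof}
Choose $\gamma>\gamma_1^+$, and then $\nu,R,h$ as in Lemma~\ref{lemH}, in such a way that $\gamma<c\nu$. Take $\delta$ so small that $g(y,s)\le(g_s(y,0)+(c\nu-\gamma)\rho)s$ on $[0,\delta]$. Any positive multiple of $e^{-\nu(h(y)-ct)}$ is then a supersolution where it does not exceed $\delta$.

In case (a), let $\Phi(\xi)=\delta e^{-\nu\xi}$ for $\xi\ge0$. Continue it on $[-\xi_0,0]$ by the solution of Lemma~\ref{lemP} with $\Phi'(0)=-\nu\delta$, and then by $M+1$. In case (b), let $\Phi(\xi)=\min(M+1,\delta e^{-\nu\xi})$, define $\xi_0$ by $\delta e^{\nu\xi_0}=M+1$, and use Lemma~\ref{lemST}(iii) to increase $R$ so that $q<\delta$ on $[R,L-R]$. In both cases put $R'=2R+\xi_0+1$ and
$$
\bar u(t,y)=\min\{q(y),\Phi(\xi)\},\qquad \xi=h(y)-R'-ct,\qquad 0\le t\le(L-2R')/c.
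$$

We check that $\bar u$ is a supersolution. If $y\le R$, then $h(y)\le R$, so $\xi<-\xi_0$ and $\bar u=q$. If $y\ge L-R$, then $h(y)\ge L-2R$, so $\xi>0$ and $\Phi(\xi)$ is a supersolution. In between, the medium is bistable and $h(y)=y$. There $\Phi(\xi)$ is a supersolution in case (a), while in case (b) it only contributes to the minimum where it is below $\delta$.

Let $\bar u_0=\bar u(0,\cdot)$. Since $h(y-L)=h(y)-h(L)$ and $ct\le h(L)$, we have $\bar u(t,\cdot)\le\bar u_0(\cdot-L)$. The last assertion follows from $h(y)\le y$ for $y\ge0$.
\end{proof}

In the next two lemmas, $a=a_0=\sigma l_1$ is fixed.

\begin{lemma}\label{lemBAR}
Consider the one-patch problem with KPP patch $(0,a)$. In each of the following cases, for all small $\delta>0$, there are $R>0$ and a Lipschitz stationary supersolution $0<Z\le M+1$ with $Z=\delta$ on $(-\infty,-R]$ and
\begin{itemize}
\item[(i)] $Z=M+1$ on $[a+R,+\infty)$, if $l_1\in\B^s$;
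\item[(ii)] $Z=\delta$ on $[a+R,+\infty)$, if $l_1<\ell^\flat$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\alpha$ with $z_\alpha'(a)>W(z_\alpha(a))$ in case (i), and with $y_\alpha>a/2$ in case (ii). Solve the stationary equation with $Z(0)=\alpha$ and $Z'(0)=\sqrt{2(G_2(\delta)-G_2(\alpha))}$. For small $\delta$ we have $G_2<G_2(\delta)$ on $(\delta,\alpha]$. So, on the left, $Z$ reaches $\delta$ with zero slope, and we continue it by the constant $\delta$. If $Z$ reaches $M+1$ on the right, we continue it by $M+1$. These modifications give a supersolution. As $\delta\to0$, the data of $Z$ at $0$ tend to those of $z_\alpha$.

In case (i), either $Z$ reaches $M+1$ in $[0,a]$, or it is positive there with $Z'(a)>W(Z(a))$. In the latter situation let $\mathcal E=\frac12Z'^2+G_2(Z)$, which is constant to the right of $a$. If $Z(a)\le K_2$, then $Z'(a)>0$ and $\mathcal E>G_2(K_2)$, so $Z'$ stays above a positive constant. If $Z(a)>K_2$, then $Z'(a)\ge0$ or $\mathcal E<G_2(K_2)$, so $Z$ stays above a constant larger than $K_2$ and is uniformly convex. In all cases $Z$ reaches $M+1$.

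In case (ii), $Z$ is nondecreasing on $(-\infty,a/2]$. We keep this part and reflect it about $a/2$. The resulting corner is concave.
\end{proof}

\begin{lemma}\label{lemBL}
Let $l_1\in\B^s$ and $\eps>0$. For all large $b$, every solution with $0\le u(0,\cdot)\le M+1$ and $u(0,+\infty)=0$ satisfies $\sup_{t\ge0}u(t,nL+b/2)\le\eps$ for all large $n$. If moreover $l_1<L_1^c$, then $\sup_{t\ge0}u(t,y)\to0$ as $y\to+\infty$.
\end{lemma}

\begin{proof}
Take $Z$ from Lemma~\ref{lemBAR}(i), with $\delta\le\eps$. If $b>2R$, then $Z(|y-nL-b/2|-b/2)$ is a stationary supersolution of the periodic problem. For large $n$ it is above $u(0,\cdot)$. Hence $u(t,nL+b/2)\le\delta$ for all $t\ge0$.

If $l_1<L_1^c$, apply Lemma~\ref{lemH} with $\gamma\in(\gamma_1,0)$. Let $\psi=e^{-\nu h}$, and let $\phi$ be the periodic solution, with $\max\phi=1$. For large $b$, $\psi\le\psi(b/2)$ on $[b/2,+\infty)$. We may assume that $\delta$ was chosen so that $g(y,s)\le(g_s(y,0)-\gamma\rho)s$ on $[0,2\delta]$. For $0<\eta\le\delta$, the function
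$$
\delta\,\psi(y-nL)/\psi(b/2)+\eta\phi(y)
$$
is then a supersolution on $[nL+b/2,+\infty)$. For large $n$ it is above $u$ at $t=0$ and on the boundary. Thus $\limsup_{y\to+\infty}\sup_{t\ge0}u(t,y)\le\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thmTW}]
(i) By compactness and the continuity of $c_1$, it suffices to prove the conclusion eventually, for each $a_0\in\sigma E$. Recall that the speed is $l/T$ and that $l-L$ is bounded.

\emph{Case 1: $a_0/\sigma<\ell^\sharp$.} Take $c_1<c'<c<c_2$. Proposition~\ref{proEX}, with $p=p^*$ and $w$ from Lemma~\ref{lemC}, gives a front connecting a stable state $q\le p^*$ to $0$, with $T\le L/c+C$. If $q\ne p^*$, then $q$ lies above no bump. Lemma~\ref{lemU}(b) and Proposition~\ref{proEX} then give $T\ge L/c'-C$, which is impossible for large $L$. So $q=p^*$.

\emph{Case 2: $a_0/\sigma\ge\ell^\sharp$.} Then $c_1\ge c_2$ and $a_0>\sigma\ell^\flat$. Take $0<c<c_1$ and use the function $w$ of Lemma~\ref{lemL}. We again obtain a front connecting a stable state $q\le p^*$ to $0$, with $T\le L/c+C$ and $q\ge w$. Suppose that $q\ne p^*$ along a sequence $(a,b)\to(a_0,+\infty)$. A subsequence of these states converges to a positive stable steady state $z$ of the one-patch problem with KPP patch $(-a_0,0)$. By Lemma~\ref{lemST}(iii), $z(\pm\infty)=0$. By Lemma~\ref{lemST}(ii), there are $\alpha,\beta\in(0,\theta^*)$ such that $z(y)=z_\alpha(y+a_0)=z_\beta(-y)$ on $[-a_0,0]$. Since $z'$ vanishes exactly once in this interval, $a_0=y_\alpha+y_\beta\le\sigma\ell^\flat$, a contradiction. So $q=p^*$ eventually.

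In both cases $c$ can be taken arbitrarily close to $\max(c_1,c_2)$. For any $c''>\max(c_1,c_2)$, Lemma~\ref{lemU}(a) and Proposition~\ref{proEX} give $T\ge L/c''-C$. The estimate on the speed follows.

(ii) and (iii). Lemma~\ref{lemBL} applies to any pulsating front. Since $p^*(b/2)>\theta$, it proves (iii) and the case $l_1\in\B^s$ of (ii).

Let now $\ell^\sharp<l_1<\ell^\flat$, and fix $c_2<c'<c<c_1$. Suppose that a front $U$ of period $T$ connects $p^*$ to $0$. Let $w$ and $\tau$ be as in Lemma~\ref{lemL}. Since $w<p^*$ by the strong comparison principle, $U(t_0,\cdot)\ge w$ for some $t_0$. By~\eqref{rep}, $U(t_0+n(\tau-T),\cdot)\ge w$ for all $n\ge0$. Hence
\begin{equation}\label{Tup}
T\le\tau\le L/c+C.
\end{equation}

Fix a small $\delta<\theta$, and place a copy of the function $Z$ of Lemma~\ref{lemBAR}(ii) around each KPP patch. This gives a periodic supersolution $\bar q\le M+1$, equal to $\delta$ on $[R,b-R]$. Let $\Phi$ be given by Lemma~\ref{lemP} with speed $c'$ and $\Phi'(0)=0$, extended by $M+1$ on the left of $-\xi_0$ and by $\delta$ on the right of $0$. The function
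$$
\bar u(t,y)=\begin{cases}\Phi(y-R-\xi_0-c't),&y\le b-R,\\ \bar q(y),&y\ge b-R,\end{cases}
$$
is a supersolution for $0\le t\le\bar\tau=(b-2R-\xi_0)/c'$, and $\bar u(\bar\tau,\cdot)\le\bar u(0,\cdot-L)$. After a time shift, $U(0,\cdot)\le\bar u(0,\cdot)$. By induction,
$$
U\big(n\bar\tau-(n+1)T,b/2\big)=U\big(n\bar\tau,(n+1)L+b/2\big)\le\delta<p^*(b/2)
$$
for all $n\ge0$. Thus $T\ge\bar\tau\ge L/c'-C$. For large $L$ this contradicts~\eqref{Tup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSP}]
By reflection it suffices to consider the right half-line. There is $t_0$ with $u(t_0,\cdot)\le M+1$. By (A3), $u$ decays faster than any exponential in $y$, uniformly for $t\le t_0$. Part (iii) is then Lemma~\ref{lemBL}. Also, $u(t_0,\cdot)\le\bar u_0(\cdot-NL)$ for a large integer $N$, where $\bar u_0$ comes from Lemma~\ref{lemU}(a). Iterating the inequality of that lemma gives (i).

For (ii), use Lemma~\ref{lemC} with $c\in(c_2-\eps,c_2)$. There is $t_1$ with $u(t_1,\cdot)\ge w$, and so
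$$
u(t_1+n\tau+s,y+nL)\ge(Q_sw)(y)\qquad\text{for all }n\ge0,\ s\ge0.
$$
Since $Q_sw\to p^*$ locally uniformly, and $l/\tau>c_2-\eps$ for large $l_2$, the result follows.
\end{proof}

\section{Arbitrary lengths: proofs of Theorems~\ref{thmALL} and~\ref{thmGAP} and of Proposition~\ref{proHOM}}\label{secALL}

Both theorems rest on a Liouville property for a smaller reaction.

\begin{lemma}\label{lemLI}
Let $\tilde g_i\le g_i$ $(i=1,2)$ be Lipschitz functions on $[0,K]$ which vanish at $0$ and $K$, and let $\tilde g=(1-\chi)\tilde g_1+\chi\tilde g_2$. Assume that both functions $s\mapsto\int_s^K\tilde g_i$ are nonnegative, and that one of them is positive on $[0,K)$. Assume also that there is $\eta>0$ such that every solution $0<z<K$ of $z''+\tilde g(y,z)=0$ on $\R$ satisfies $z\le K-\eta$. Then complete invasion occurs and~\eqref{eq} has a front.
\end{lemma}

\begin{proof}
Extend $\tilde g$ by $0$ outside $[0,K]$, and minimize
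$$
\int_{-R}^R\Big(\frac12w'^2+\int_w^K\tilde g(y,s)\,ds\Big)dy
$$
over $H^1_0(-R,R)$. A minimizer $w$ solves $w''+\tilde g(y,w)=0$, and $0\le w<K$ by truncation and ODE uniqueness. Testing with a function equal to $K$ on $[-R+1,R-1]$ shows that the minimum is bounded independently of $R$. On the other hand, the energy of functions below $K-\eta$ grows linearly in $R$. So $\max w>K-\eta$ if $R$ is large.

Extend $w$ by $0$. The solution of $\rho u_t=u_{yy}+\tilde g(y,u)$ starting from $w$ increases to a steady state, which by assumption equals $K$. By comparison, $\liminf_{t\to+\infty}Q_tw\ge K$ locally uniformly. In particular $Q_\tau w\ge w(\cdot\pm L)$ for some $\tau$. Complete invasion follows as in the proof of Theorem~\ref{thmSP}(ii), and Proposition~\ref{proEX} gives a front.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmALL}]
Let $J\ge0$, so that $K>\theta$. Take $\tilde g_2=\min(g_1,g_2)$ and $\tilde g_1=\tilde g_2^+$. Only the last hypothesis of Lemma~\ref{lemLI} needs a proof.

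If it fails, there are solutions $0<z_k<K$ and points $y_k$ with $z_k(y_k)\to K$. By reflection we may assume $z_k'(y_k)\le0$. Above the level $\theta$ the equation is $z''+\tilde g_2(z)=0$ in both kinds of patches. So $z_k$ decreases to $\theta$, and it reaches this level with $\frac12z_k'^2\ge\int_\theta^{z_k(y_k)}\tilde g_2$. Translating by multiples of $L$ and passing to the limit, we obtain a positive solution $z$ on $\R$ and a point $y_0$ such that
$$
z(y_0)=\theta,\qquad z'(y_0)<0,\qquad \mathcal E(y_0)\ge J\ge0,\qquad\text{where }\mathcal E=\tfrac12z'^2+G_2(z).
$$
To the right of $y_0$, as long as $z'<0$, we have $\mathcal E'=(1-\chi)g_2(z)z'\ge0$, and therefore $\frac12z'^2\ge-G_2(z)>0$. Thus $z'$ stays negative, and $\mathcal E$ is positive after the next KPP patch. Then $z'\le-\sqrt{2\mathcal E}$ contradicts $z>0$.

If~\eqref{H} holds and $J<0$, then $\B^s\ne\emptyset$ by Proposition~\ref{proB}(ii). For $l_1\in\B^s$ and large $l_2$, Theorem~\ref{thmSP}(iii) excludes complete invasion.
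\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGAP}]
Let $m=\sqrt{-2G_2(\theta)}$ and $V=\int_0^K(g_2')^+$. Take $\tilde g_1=0$ and $\tilde g_2(s)=\min\{g_2(s),N(K-s)\}$, and put $\tilde G(s)=\int_0^s\tilde g_2$. For large $N$,
$$
\tilde g_2=g_2\ \text{ on }[0,\theta],\qquad \int_0^K|\tilde g_2'|\le2V,\qquad amV<\tilde G(K).
$$
Let $0<z<K$ solve $z''+\chi\tilde g_2(z)=0$ on $\R$, and let $z(y_0)>\theta$. By Lemma~\ref{lemLI}, it suffices to prove that
\begin{equation}\label{goal}
\tilde G(z(y_0))\le amV.
\end{equation}

We may assume that $z'(y_0)\le0$. Let $I=(y_0,y_1)$, with $y_1\le+\infty$, be the largest such interval on which $z'\le0$. The function $z$ is concave above $\theta$, strictly so in the bistable patches, and it is convex below $\theta$. It therefore crosses $\theta$ in $I$. The function $|z'|$ is nondecreasing before the crossing and nonincreasing after it, and it tends to $0$ at $y_1$. Integrating $(\frac12z'^2)'=\chi\tilde g_2(z)|z'|$, we find
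\begin{equation}\label{two}
|z'|\le m\ \text{ on }I,\qquad \int_I\chi\,\tilde g_2(z)|z'|\le0.
\end{equation}

Let $\mu=b/L$. The function $\chi-\mu$ has a primitive bounded in absolute value by $a\mu/2$. Since $z$ is monotone on $I$ and $\tilde g_2$ vanishes at $0$ and $K$, an integration by parts gives
$$
\Big|\int_{I'}(\chi-\mu)\tilde g_2(z)\Big|\le\frac{a\mu}2\int_0^K|\tilde g_2'|\le a\mu V
$$
for every bounded interval $I'\subset I$. We apply this to the intervals $I'=\{y\in I:|z'(y)|>\lambda\}$ and integrate over $\lambda\in(0,m)$. Together with~\eqref{two}, this yields
$$
\mu\big(\tilde G(z(y_0))-\tilde G(z(y_1))\big)=\mu\int_I\tilde g_2(z)|z'|\le a\mu mV.
$$
Since $z(y_1)\le\theta$, we have $\tilde G(z(y_1))\le0$, and~\eqref{goal} follows.

For the optimality, let $K_1\ge K_2$ and $\eps\in(0,1)$. Choose $g_2$ close in $L^1(0,K_2)$ to the indicator function of $(\theta,K_2)$, in such a way that $V\le1+\eps$ and $G_2(K_2)\ge(1-\eps)(K_2-\theta)$. Let $am=(1+\eps)(K_2-\theta)$. The ratio of the two sides of~\eqref{gap} is then at most $(1+\eps)^2/(1-\eps)$. For large $d_1$, Proposition~\ref{proB}(iii) gives $l_1\in\B^s\cap(0,L_1^c)$. By Theorems~\ref{thmTW}(iii) and~\ref{thmSP}(iii), both conclusions fail for large $l_2$.
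\end{proof}

\begin{proof}[Proof of Proposition~\ref{proHOM}]
If $a\to0$ and $b/L\to\mu$, arbitrary translates of $\chi$ converge weakly-$*$ to $\mu$. By (A2), solutions then converge to those of~\eqref{eqy} with $\chi\equiv\mu$, whose reaction is $\bar g=(G^\mu)'$.

(i) Fix $\mu\in E$. Let $s_0$ be the first point at which $G^\mu$ reaches a given positive regular value. The solution of $w''+\bar g(w)=0$ with $w(0)=s_0$ and $w'(0)=0$ vanishes on both sides; extend it by $0$. For the limit equation, the solution starting from $w$ increases to a steady state which, by sliding, is strictly above all translates of $w$. Hence there is $\tau$ such that, for $(a,b/L)$ close to $(0,\mu)$,
$$
Q_\tau[w(\cdot-y_0)]\ge w(\cdot-y_0-\xi)\qquad\text{for all }y_0\in\R,\ |\xi|\le1.
$$
Iteration gives~\eqref{rep} with a multiple of $\tau$. We conclude by Proposition~\ref{proEX} and the compactness of $E$.

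(ii) Fix $\delta$ so small that $\bar g(s)\le\bar g'(0)s/2$ on $[0,2\delta]$ and $G^\mu<G^\mu(\delta)$ on $(\delta,M+2]$. The solution of $Z''+\bar g(Z)=0$ with $Z(0)=\delta$ and $Z'(0)=0$ increases to $M+2$ on both sides. For small $L$, the solution of $Z''+g(y,Z)=0$ with the same data thus stays positive until it reaches $M+1$ on both sides. Extended by $M+1$, it is a supersolution, and it is above any pulsating front at very negative times. So, if a front connects $q$ to $0$, then $q(0)\le\delta$. Since $q$ is periodic and $|q''|\le C\max q$, we have $q/q(0)\to1$ uniformly as $L\to0$. Therefore
$$
0=\frac1{Lq(0)}\int_0^Lg(y,q)\,dy=\frac{\bar g(q(0))}{q(0)}+o(1)\le\frac{\bar g'(0)}2+o(1),
$$
which is impossible for small $L$.
\end{proof}

\appendix
\section{Appendix}

Let $\chi:\R\to[0,1]$ be any measurable function. In the variable $\int_0^y\rho$, equation~\eqref{eqy} is uniformly parabolic and in divergence form. The following facts are standard consequences of the linear theory~\cite{A,LSU}, and they hold for any Lipschitz reactions of the kind used above.

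\begin{itemize}
\item[(A1)] Every bounded measurable $u_0\ge0$ gives a unique bounded weak solution. For~\eqref{eqy}, $\limsup_{t\to+\infty}\sup_\R Q_tu_0\le M$. The comparison principle holds for bounded weak sub- and supersolutions, on $\R$ and on half-lines. In particular, supersolutions may have concave corners and subsolutions may have convex ones. Ordered data which are not equal almost everywhere give strictly ordered solutions.
\item[(A2)] Bounded solutions satisfy interior H\"older estimates which are independent of $\chi$. If $\chi_k\to\chi$ weakly-$*$ and the data converge boundedly almost everywhere, then the solutions converge locally uniformly in $\{t>0\}$. This follows by passing to the limit in the weak formulation.
\item[(A3)] Given $R,\eps>0$, there is $\kappa>0$, independent of $\chi$, with the following property. If $0<\eta\le M$ and $u_0\ge\eta$ on a subinterval of $[-R,R]$ of length $\eps$, then $Q_1u_0\ge\kappa\eta$ on $[-R,R]$. If $u_0$ is bounded and vanishes for large $y$, then for each $\nu>0$ there is $C$ such that $Q_tu_0\le Ce^{Ct-\nu y}$.
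\end{itemize}

For the periodic patch problem with continuous data, the weak solution is the solution of~\cite[Theorem~2.2]{HLZ24}. It is continuous up to $t=0$ and, for $t>0$, of class $C^{1,2}$ in the closure of each patch. We need the following form of Sturm's principle, see~\cite{DGM} for smooth media.

\begin{lemma}\label{lemZ}
Let $u_0,v_0\ge0$ be bounded, with $v_0$ continuous and $u_0$ continuous in $\R\setminus\{0\}$. Assume that $u_0\ge v_0$ on $(-\infty,0)$ and $u_0\le v_0$ on $(0,+\infty)$, and let $z=Q_tu_0-Q_tv_0$. Then there are no $t>0$ and $y_1<y_2$ with $z(t,y_1)<0<z(t,y_2)$.
\end{lemma}

\begin{proof}
Cutting off $u_0-v_0$ near $0$ and using (A2), we may assume that $u_0$ is continuous. The function $z$ solves a linear equation with bounded coefficients. It is $C^1$ in $y$ and satisfies the equation up to the interfaces, so the usual proof of the maximum principle applies in each of its nodal domains in $[0,t]\times\R$. If $z(t,y_1)<0<z(t,y_2)$, the nodal domains of these two points therefore reach the initial line. The first does so at a point $y>0$ and the second at a point $y<0$. For $y_1<y_2$, paths in the strip joining the corresponding points must meet, which is impossible.
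\end{proof}

\end{document}
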